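\documentclass[prd,amsfonts,onecolumn,aps,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,\text{GeV}}

\begin{document}

\title{Fermion Mass Hierarchy and a High-Quality Axion\\ with One Wall per String in a 3-3-1 Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ model with an anomaly-free gauged flavor symmetry $U(1)_F$ and no imposed global or discrete symmetry. The nine charged fermion masses and the quark mixing are reproduced with Yukawa coefficients between $0.1$ and $1.3$, and a double seesaw gives the neutrino masses without small couplings. A Peccei-Quinn symmetry appears accidentally. We prove that every gauge-invariant operator violating it has dimension at least 15, including operators that contain the flavor messengers, so that loops of these fields cannot weaken the protection. For order-one coefficients the Planck-induced shift of $\bar\theta$ is below $10^{-17}$ at our reference point. If the Peccei-Quinn symmetry is restored after inflation while $U(1)_F$ stays broken, each string of unit winding bounds exactly one domain wall. For generic couplings all new heavy particles decay, and at one loop the gauge couplings have no Landau pole below the Planck scale. The model predicts an axion with anomaly ratio $2/3$ and one neutrino that is massless at tree level.
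\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) takes as input the number of fermion families, their widely spread masses and a strong CP phase $|\bar\theta|\lesssim10^{-10}$. It also lacks neutrino masses and a dark matter candidate. Models with the gauge group $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ tie the number of families to anomaly cancellation~\cite{331}, and the axion of the Peccei-Quinn (PQ) mechanism~\cite{PQ} can both relax $\bar\theta$ and be the dark matter.

Dias, Leite, Lopes and Nishi~\cite{DLLN} combined these ideas using a $\mathbb Z_9$ symmetry. In their model a heavy scalar triplet has a small induced vacuum expectation value (vev), which sets the charm, bottom and tau masses. One insertion of the PQ field $\sigma$ suppresses the down and strange masses, and the neutrinos get mass from a double seesaw~\cite{double}. Three difficulties remain. The ratios $m_e/m_\tau$ and $m_u/m_c$ still need couplings of order $10^{-4}$--$10^{-3}$. The domain wall number is two. Finally, the PQ symmetry is not safe from Planck-scale operators~\cite{BS,quality}. The $\mathbb Z_9$ symmetry allows $\sigma^9/M_P^5$, with $M_P=2.435\times10^{18}\GeV$, and at the scale $10^{10}\GeV$ used there this term exceeds the whole QCD axion potential.

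In this paper we remove all three difficulties. We keep the mechanisms just described, replace $\mathbb Z_9$ by a gauged Froggatt-Nielsen symmetry $U(1)_F$~\cite{FN}, and specify every messenger field. The model has the following properties.
\begin{enumerate}
\item[(i)] All fermion masses and mixings are obtained without hierarchical Yukawa couplings.
\item[(ii)] No gauge-invariant operator of dimension below 15 violates the PQ symmetry, whichever light or heavy fields it contains.
\item[(iii)] The elementary string of the PQ field bounds a single domain wall.
\item[(iv)] No heavy particle is stable, and the gauge couplings stay perturbative up to $M_P$.
\end{enumerate}

Earlier 3-3-1 models have some of these properties. Discrete symmetries protect the axion in Refs.~\cite{DPR,MSV}, in the latter with a Green-Schwarz mechanism, but do not explain the fermion masses. Reference~\cite{reload} obtains domain wall number one from an imposed global symmetry. More generally, Lu, Reece and Sun~\cite{LRS} showed how hard it is to combine axion quality with (iii) and (iv). They stressed that a unique vacuum is insufficient, because the string on which one wall ends must actually be produced. Recent constructions address this tension~\cite{DiLuzio,Big,Davighi}, though to our knowledge without explaining the charged fermion hierarchy.

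Axions from gauged flavor symmetries have also been studied~\cite{flavoraxion,DNS}. The closest work is that of Babu, Chandrasekar and Tavartkiladze~\cite{BCT}, who obtain the fermion hierarchy and a high-quality axion with a unique vacuum from a gauged $U(1)_F$. We improve on it in two respects. First, the elementary string of their PQ singlet bounds a multiple of three walls. In the benchmark of Ref.~\cite{BCJM} the two kinds of string that form bound nine and four walls, and the network is assumed to rearrange itself into one-wall strings. We need no such rearrangement. Second, heavy fields can degrade axion quality~\cite{Bonnefoy}, and in that benchmark messenger loops reduce the Planck suppression from $M_P^{-18}$ to $M_P^{-7}$. Property (ii) guarantees $M_P^{-11}$ to all loop orders. We know of no earlier model, with or without the 3-3-1 group, that has all of (i)--(iv).

Several other ingredients are borrowed. Protection by a gauged $U(1)$ acting on two singlets is due to Barr and Seckel~\cite{BS}; see also Ref.~\cite{FISY}. The history in which only one singlet is restored after inflation appears in Refs.~\cite{ISY,Big}. A PQ charge that singles out one quark is the idea of the variant axion~\cite{variant}, which is combined with a local symmetry in Ref.~\cite{globallocal}. Our contribution is an anomaly-free spectrum in which these ingredients work together, and the proof of (ii).

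Section~\ref{sec:fields} gives the fields and establishes anomaly cancellation and property (ii). The fermion masses are derived in Section~\ref{sec:masses}, and the vacuum and the axion in Section~\ref{sec:scalar}. Section~\ref{sec:cosmo} treats properties (iii) and (iv), and Section~\ref{sec:fcnc} treats flavor violation. We conclude in Section~\ref{sec:concl}.

\section{The field content}\label{sec:fields}

The gauge group is $SU(3)_C\otimes SU(3)_L\otimes U(1)_X\otimes U(1)_F$, with electric charge
\begin{equation}
Q_{\rm em}=T_3-T_8/\sqrt3+X .
\end{equation}
Table~\ref{tab:f} lists the fermions, all written as left-handed Weyl fields. A numerical subscript on a multiplet gives its $F$ charge and stands for all copies with that charge. Thus $d^c_{14}$ is a column of seven fields. The first two components of a triplet form an $SU(2)_L$ doublet. A hat marks the third component of a quark triplet, and $\Psi=(\nu,e,N)^T$.

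\begin{table}[h]
\begin{tabular}{|c|c|l|r|r|r|}
\hline
Field & 3-3-1 representation & $F$ charges & $\sum F$ & $\sum F^2$ & $\sum F^3$\\ \hline
$Q$ & $(\mathbf3,\mathbf3^*,0)$ & $0\,[2],\ 1$ & $1$ & $1$ & $1$\\
$Q'$ & $(\mathbf3,\mathbf3,1/3)$ & $-1$ & $-1$ & $1$ & $-1$\\
$Q^c$ & $(\mathbf3^*,\mathbf3,0)$ & $0$ & $0$ & $0$ & $0$\\
$u^c$ & $(\mathbf3^*,\mathbf1,-2/3)$ & $0\,[2],\ 1\,[2],\ -13$ & $-11$ & $171$ & $-2195$\\
$U$ & $(\mathbf3,\mathbf1,2/3)$ & $0$ & $0$ & $0$ & $0$\\
$d^c$ & $(\mathbf3^*,\mathbf1,1/3)$ & $0\,[4],\ 1\,[5],\ 14\,[7],\ 15$ & $118$ & $1602$ & $22588$\\
$D$ & $(\mathbf3,\mathbf1,-1/3)$ & $0\,[4],\ -13\,[5],\ -14\,[3]$ & $-107$ & $1433$ & $-19217$\\ \hline
$\Psi$ & $(\mathbf1,\mathbf3,-1/3)$ & $0\,[3]$ & $0$ & $0$ & $0$\\
$e^c$ & $(\mathbf1,\mathbf1,1)$ & $0\,[3],\ -1\,[2],\ 13$ & $11$ & $171$ & $2195$\\
$E$ & $(\mathbf1,\mathbf1,-1)$ & $0\,[2],\ 1$ & $1$ & $1$ & $1$\\
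$S$ & $(\mathbf1,\mathbf1,0)$ & $0\,[5],\ 1\,[7],\ 13\,[2],\ -15\,[3]$ & $-12$ & $1020$ & $-5724$\\ \hline
\end{tabular}
\caption{Fermion content. Square brackets give the number of copies. The sums run over copies but not over gauge components.}
\label{tab:f}
\end{table}

The scalars are the three usual triplets and two singlets,
\begin{gather}
\eta\sim(\mathbf1,\mathbf3,-\tfrac13;-14),\qquad
\chi\sim(\mathbf1,\mathbf3,-\tfrac13;0),\qquad
\rho\sim(\mathbf1,\mathbf3,\tfrac23;0),\nonumber\\
\sigma\sim(\mathbf1,\mathbf1,0;14),\qquad
\Phi\sim(\mathbf1,\mathbf1,0;-1),
\end{gather}
where the last entry is $F$. Their vevs, defined without factors of $\sqrt2$, are
\begin{equation}\label{vevs}
\langle\chi\rangle=(0,0,w)^T,\quad
\langle\eta\rangle=(v,0,w')^T,\quad
\langle\rho\rangle=(0,u,0)^T,\quad
\langle\sigma\rangle=v_\sigma,\quad
\langle\Phi\rangle=v_\Phi .
\end{equation}
Section~\ref{sec:scalar} gives a potential with this global minimum. We call $M$ the common scale of the gauge-invariant fermion masses. Numerical values refer to the point
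\begin{gather}
M=3\times10^{12}\GeV,\qquad v_\Phi=w=10^{12}\GeV,\qquad v_\sigma=5\times10^{10}\GeV,\nonumber\\
v=174\GeV,\qquad u=2\GeV,\qquad w'\ll v_\sigma .\label{point}
\end{gather}

\subsection{Anomaly cancellation}

Removing the pairs that are vector-like under the 3-3-1 group leaves two $Q$, one $Q'$, four $u^c$, five $d^c$, three $\Psi$ and three $e^c$. This is the standard anomaly-free set~\cite{331,DLLN}. The six anomalies that involve $F$ follow from Table~\ref{tab:f}:
\begin{align}
SU(3)_C^2\,F:&\quad 3(1-1)-11+118-107=0,\nonumber\\
SU(3)_L^2\,F:&\quad 3(1-1)=0,\nonumber\\
X^2F:&\quad -1+\tfrac43(-11)+\tfrac13(118-107)+11+1=0,\nonumber\\
XF^2:&\quad 3-2(171)+1602-1433+171-1=0,\nonumber\\
F^3:&\quad 9(1-1)+3(-2195+22588-19217)+2195+1-5724=0,\nonumber\\
\text{gravity}^2\,F:&\quad 9(1-1)+3(-11+118-107)+11+1-12=0 .
\end{align}
No Green-Schwarz term is needed.

\subsection{The accidental Peccei-Quinn symmetry}\label{sec:PQ}

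Every $F$ charge in the model lies within one unit of $0$ or $\pm14$. We define the PQ charge $P$ of a field as the integer nearest to $F/14$:
\begin{align}
P=+1:&\quad \sigma,\ d^c_{14},\ d^c_{15},\ e^c_{13},\ S_{13},\nonumber\\
P=-1:&\quad \eta,\ u^c_{-13},\ D_{-13},\ D_{-14},\ S_{-15},\label{P}
\end{align}
and $P=0$ for all other fields. The central property of the spectrum is the following.

\medskip\noindent
\emph{Every gauge- and Lorentz-invariant local operator with $P\neq0$ has mass dimension $d\geq15$. The bound is attained by $\sigma\Phi^{14}$.}
\medskip

To prove it, consider the additive charge $K=F-\frac{29}{2}P$. On the fields and their conjugates it takes the values
\begin{equation}
\begin{array}{c|ccccc}
F&0&\pm1&\pm13&\pm14&\pm15\\ \hline
K&0&\pm1&\mp3/2&\mp1/2&\pm1/2
\end{array}
\end{equation}
Every fermion has $|K|\leq3/2$. No scalar has $|F|=13$, so every scalar has $|K|\leq1$. Covariant derivatives and field strengths have $K=0$. Each factor in an operator $\mathcal O$ therefore has a dimension no smaller than its $|K|$, and $d\geq|K(\mathcal O)|$. Gauge invariance requires $F(\mathcal O)=0$, so
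\begin{equation}\label{bound}
d\geq\tfrac{29}{2}\,|P(\mathcal O)| .
\end{equation}
Both $P(\mathcal O)$ and the dimension of a Lorentz scalar are integers. Hence $P(\mathcal O)\neq0$ implies $d\geq15$. The operator $\sigma\Phi^{14}$ has $F=0$, $P=1$ and $d=15$, which completes the proof.

In particular, the most general renormalizable Lagrangian conserves $P$. Its color and electromagnetic anomaly coefficients are
\begin{equation}\label{anom}
C_{ag}=\sum_{\mathbf3,\,\mathbf3^*}P=-1+8-8=-1,\qquad
C_{a\gamma}=2\sum P\,Q_{\rm em}^2=2\left(-\tfrac43+1\right)=-\tfrac23 .
\end{equation}
The contributions of $d^c$ and $D$ cancel in both sums. Thus $P$ is a PQ symmetry with $|C_{ag}|=1$ and $C_{a\gamma}/C_{ag}=2/3$.

\section{Fermion masses}\label{sec:masses}

The gauge symmetry allows the following renormalizable mass and Yukawa terms, and no others:
\begin{align}
-\mathcal L_q={}&Q_0\left(\rho\,u^c_0+\chi\,d^c_0+\eta\,d^c_{14}\right)
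+Q'_{-1}\left(\chi^\dagger u^c_1+\eta^\dagger u^c_{-13}+\rho^\dagger d^c_1\right)\nonumber\\
&+Q^c_0\left(MQ_0+\Phi Q_1+\rho^\dagger U_0+\chi^\dagger D_0+\eta^\dagger D_{-14}\right)
+U_0\left(Mu^c_0+\Phi u^c_1\right)\nonumber\\
&+D_0\left(Md^c_0+\Phi d^c_1+\sigma^*d^c_{14}\right)
+D_{-14}\left(Md^c_{14}+\sigma d^c_0+\Phi d^c_{15}\right)\nonumber\\
&+D_{-13}\,\Phi\,d^c_{14}+\text{h.c.},\label{Lq}\\[1mm]
-\mathcal L_\ell={}&\Psi\rho^\dagger e^c_0
+E_0\left(Me^c_0+\Phi^*e^c_{-1}\right)
+E_1\left(Me^c_{-1}+\sigma^*e^c_{13}+\Phi e^c_0\right)\nonumber\\
&+[\Psi\Psi]\rho+\Psi\chi^\dagger S_0+\tfrac12MS_0S_0
+S_1\left(\Phi S_0+\sigma^*S_{13}+\sigma S_{-15}\right)+\text{h.c.}\label{Ll}
\end{align}
Here $[\,\cdot\,\cdot\,]$ is the antisymmetric product of two triplets. Each term carries an independent matrix in the space of copies. We take these matrices to be generic and of order one, after extracting a common factor $\lambda_\Phi$ from the couplings of $\Phi$ and $\lambda_\sigma$ from those of $\sigma$. Besides $u/v$, the small parameters are
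\begin{equation}
\epsilon=\frac{\lambda_\Phi v_\Phi}{M}=0.05,\qquad
\kappa=\frac{\lambda_\sigma v_\sigma}{M}=0.01,
\end{equation}
where we have chosen $\lambda_\Phi=0.15$ and $\lambda_\sigma=0.6$.

\subsection{Hierarchical quark and charged lepton masses}

We first set $v=u=0$. The SM fermions are then the zero modes of the mass terms, and we find them by requiring the coefficient of each heavy partner to vanish. Inserting the zero modes in the terms proportional to $v$ and $u$ gives the light mass matrices. Signs and order-one factors are absorbed in the coefficients $y$ below.

For the quark doublets, the condition from $Q^c_0$ gives, in a suitable basis,
\begin{equation}\label{doublets}
Q_1\simeq q_1,\qquad Q_0\simeq(-\epsilon\,q_1,\ q_2),\qquad Q'_{-1}=q_3,
\end{equation}
where $q_{1,2,3}$ are the three light families. The $SU(2)_L$ singlets are treated sector by sector.

\begin{itemize}
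\item \emph{Up-type quarks.} The field $\hat Q'$ pairs with one combination of the two $u^c_1$, up to an admixture of $u^c_{-13}$ of order $w'/w$. Call the other combination $u^c$. The condition from $U_0$ gives $u^c_0\simeq(-\epsilon u^c,c^c)$, and the third zero mode is $t^c\simeq u^c_{-13}$. Then
\begin{equation}\label{Mu}
\mathcal M^u=\begin{pmatrix}
\epsilon^2u\,y^u_{11}&\epsilon u\,y^u_{12}&0\\
\epsilon u\,y^u_{21}&u\,y^u_{22}&0\\
0&0&v\,y_t\end{pmatrix},
\end{equation}
up to entries of order $\epsilon u\,w'/w$ in the last column.

\item \emph{Down-type quarks.} There are 15 conditions on the 18 fields $d^c$ and $\hat Q^c_0$. The one from $\hat Q_1$ sets $\hat Q^c_0=0$. The eight from $D_{-13}$ and $D_{-14}$ fix the eight fields $d^c_{14}$ and $d^c_{15}$ in terms of $d^c_0$. The four from $D_0$ then fix $d^c_0$. The result is
\begin{equation}
d^c_{14}=-\kappa B\,d^c_0,\qquad d^c_{15}=O(\kappa/\epsilon)\,d^c_0,\qquad d^c_0=-\epsilon A\,d^c_1,
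\end{equation}
where $A$ is $4\times5$ of rank four, $B$ is $7\times4$ of rank two, and both are of order one. The remaining couplings are
\begin{equation}
-\epsilon\,Q_0\chi\,(h_DA)\,d^c_1+\epsilon\kappa\,Q_0\eta\,(h_dBA)\,d^c_1+Q'_{-1}\rho^\dagger\,h_b\,d^c_1,
\end{equation}
where $h_D$, $h_d$ and $h_b$ are the matrices of the corresponding terms in Eq.~(\ref{Lq}). The last two conditions, from $\hat Q_0$, read $h_DA\,d^c_1=0$ up to $O(\kappa w'/w)$. They leave three light fields, with
\begin{equation}\label{Md}
\mathcal M^d={\rm diag}\left(\epsilon^2\kappa v,\ \epsilon\kappa v,\ u\right)\,\mathbf y^d .
\end{equation}

\item \emph{Charged leptons.} The three conditions from $E_1$ and $E_0$ leave three free fields: $e^c_{13}$, a component $\mu^c$ of $e^c_{-1}$, and a component $\tau^c$ of $e^c_0$. The other component of $e^c_{-1}$ contains $e^c_{13}$ with weight $\kappa$. The other two components of $e^c_0$ equal $\epsilon$ times an invertible $2\times2$ matrix acting on $e^c_{-1}$. Only $e^c_0$ couples to $\Psi$, so
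\begin{equation}\label{Me}
\mathcal M^e=u\,\mathbf y^e\,{\rm diag}\left(\epsilon\kappa,\ \epsilon,\ 1\right).
\end{equation}
\end{itemize}

Orthonormalizing the zero modes, starting from the lightest, changes the coefficients only at second order in $\epsilon$, $\kappa$ and $w'/w$. Equations~(\ref{Mu}), (\ref{Md}) and (\ref{Me}) give
\begin{gather}
(m_u,m_c,m_t)\sim(\epsilon^2u,\ u,\ v),\qquad
(m_d,m_s,m_b)\sim(\epsilon^2\kappa v,\ \epsilon\kappa v,\ u),\nonumber\\
(m_e,m_\mu,m_\tau)\sim(\epsilon\kappa u,\ \epsilon u,\ u),\qquad
V_{us}\sim\epsilon,\quad V_{cb}\sim\epsilon\kappa v/u,\quad V_{ub}\sim\epsilon V_{cb}.
\end{gather}

The coefficient matrices can take any values. If the links in the up-type and lepton chains are unit matrices, $\mathbf y^u$ and $\mathbf y^e$ are the couplings of $Q_0\rho u^c_0$ and $\Psi\rho^\dagger e^c_0$, up to signs. For $\mathbf y^d$, let $h_D$ select the first two components of $d^c_0$ and let $h_dB$ select the last two. Take $A$ block diagonal, with blocks $\mathbf 1_2$ and a $2\times3$ matrix $Y$. The light fields are then the last three components of $d^c_1$. The matrix $Y$ supplies the first two rows of $\mathbf y^d$, and $h_b$ supplies the third.

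We can therefore solve for the coefficients directly. The SM running masses at $10^{12}\GeV$ are~\cite{HZ}
\begin{gather}
m_{u,c,t}=(0.56,\ 283,\ 85070)\ \text{MeV},\qquad
m_{d,s,b}=(1.24,\ 24.8,\ 1194)\ \text{MeV},\nonumber\\
m_{e,\mu,\tau}=(0.484,\ 101.9,\ 1732)\ \text{MeV}.
\end{gather}
We take $|V_{us}|=0.225$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0037$, and neglect their mild running and the heavy thresholds. Choose $\mathcal M^u$ and $\mathcal M^e$ diagonal. A rotation of the light $d^c$ makes $\mathcal M^d$ upper triangular, with rows of approximate moduli $(m_d/|V_{cs}|,\,|V_{us}|m_s,\,|V_{ub}|m_b)$, $(0,\,|V_{cs}|m_s,\,|V_{cb}|m_b)$ and $(0,0,m_b)$. This yields
\begin{equation}\label{fit}
\begin{array}{l}
\mathbf y^u={\rm diag}(0.11,\,0.14),\quad y_t=0.49,\\[1mm]
\mathbf y^e={\rm diag}(0.48,\,1.02,\,0.87),
\end{array}
\qquad
\mathbf y^d=\begin{pmatrix}0.29&1.28&1.02\,e^{i\delta}\\0&0.28&0.58\\0&0&0.60\end{pmatrix},
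\end{equation}
where $\delta$ is the CKM phase. Masses that span five orders of magnitude come from coefficients that span one.

The heavy charged states follow from the same equations. Ten quarks and three leptons have masses of order $M$, and six down-type quarks have masses of order $\lambda_\Phi v_\Phi=1.5\times10^{11}\GeV$. The three exotic quarks of the 3-3-1 spectrum have masses of order $w$, $\epsilon w$ and $\epsilon^2w=2.5\times10^9\GeV$.

\subsection{Neutrino masses from the double seesaw}

Let $R=(S_{13},S_{-15})$, which has five components. The neutral mass terms are
\begin{equation}
\nu^T\mathbf m_LN+N^T\mathbf m_DS_0+\tfrac12S_0^T\boldsymbol\mu S_0
+S_1^T\left(\mathbf m_\Phi S_0+\mathbf m_\sigma R\right).
\end{equation}
Here $\mathbf m_L\sim u$ is $3\times3$ and antisymmetric, $\mathbf m_D\sim w$ is $3\times5$, $\boldsymbol\mu\sim M$ is $5\times5$, and $\mathbf m_\Phi$ and $\mathbf m_\sigma$ are $7\times5$. There is no $\nu S$ term, because $\Psi\eta^\dagger S$ would need a singlet with $F=-14$.

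The heavy fields $S_1$ and $N$ appear linearly, so at tree level they impose constraints. The matrix $\mathbf m_\sigma$ has rank five. The seven constraints from $S_1$ therefore fix $R$ and restrict $S_0$ to a three-dimensional subspace, $S_0=Ws$, with $W^\dagger W=\mathbf 1_3$. The constraints from $N$ give $s=-(\mathbf m_DW)^{-1}\mathbf m_L^T\nu$. This unique solution shows that the block joining $(N,S_1)$ to $(S_0,R)$ is invertible, so all twenty sterile states are massive. Substituting in the $\boldsymbol\mu$ term gives
\begin{equation}\label{Mnu}
\mathbf M_\nu=\mathbf m_L\,(\hat{\mathbf m}_D^T)^{-1}\,\hat{\boldsymbol\mu}\;\hat{\mathbf m}_D^{-1}\,\mathbf m_L^T,
\qquad\hat{\mathbf m}_D=\mathbf m_DW,\quad\hat{\boldsymbol\mu}=W^T\boldsymbol\mu W .
\end{equation}
This is the double seesaw formula of Ref.~\cite{DLLN}. It holds at order $u^2$ for any ratio of the heavy scales, so the singlets that cancel the anomalies leave its form intact. As in that model, $\det\mathbf m_L=0$ and one neutrino is massless at tree level.

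Every symmetric matrix of rank two can be obtained. Let $\mathbf M_\nu z=0$ with $|z|=1$. Take $(\mathbf m_L)_{ij}=m_L\varepsilon_{ijk}z_k$, $\hat{\mathbf m}_D=m_D\mathbf 1_3$ and
\begin{equation}
\hat{\boldsymbol\mu}=\frac{m_D^2}{m_L^4}\,\mathbf m_L^\dagger\mathbf M_\nu\mathbf m_L^*+M\,zz^T .
\end{equation}
Equation~(\ref{Mnu}) is then satisfied, because $\mathbf m_Lz=0$ and $\mathbf m_L\mathbf m_L^\dagger=m_L^2(\mathbf 1-z^*z^T)$. For $m_L=0.5\,u$ and $m_D=0.25\,w$, the masses $0.050$ eV and $0.0086$ eV correspond to singular values $1.0\,M$ and $0.18\,M$ of $\hat{\boldsymbol\mu}$. The three lepton triplets have equal charges, so large mixing angles are expected.

\section{The scalar sector}\label{sec:scalar}

\subsection{The vacuum and the spectrum}

The only renormalizable terms that depend on the overall phases of the scalars are $\sigma\,\eta[\rho\chi]$, $\sigma\chi^\dagger\eta$ and their conjugates. They reduce five phase symmetries to three, namely $X$, $F$ and $P$. To show that Eq.~(\ref{vevs}) can be the global minimum, consider the renormalizable, gauge-invariant potential
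\begin{align}
V={}&\lambda_1\left(|\Phi|^2-v_\Phi^2\right)^2+\lambda_2\left(|\sigma|^2-v_\sigma^2\right)^2
+\lambda_3\left(|\chi|^2-w^2\right)^2+\lambda_4\left(|\eta|^2-v^2-w'^2\right)^2\nonumber\\
&+\lambda_5|\chi^\dagger\rho|^2+\lambda_6\left|\chi^\dagger\eta-\mu_1\sigma^*\right|^2
+\left|k_1[\rho\chi]^*-k_2\,\sigma\eta+\mu_2\chi\right|^2,\label{V}
\end{align}
with $\lambda_i,k_i>0$, $\mu_1=ww'/v_\sigma$ and $\mu_2=k_2v_\sigma w'/w$.

Since $V\geq0$, it is enough to find its zeros. At a zero, $F$ and $P$ transformations bring the singlets to $\Phi=v_\Phi$ and $\sigma=v_\sigma$. An $SU(3)_L$ rotation gives $\chi=(0,0,w)^T$ and, because $\chi^\dagger\rho=0$, also $\rho=(0,r,0)^T$ with $r\geq0$. The last term of $V$ forces $\eta=(k_1rw/k_2v_\sigma,\,0,\,w')^T$, and the $\lambda_6$ term then vanishes as well. Finally, the $\lambda_4$ term fixes $r=u$, where
\begin{equation}\label{uv}
\frac uv=\frac{k_2}{k_1}\,\frac{v_\sigma}{w}.
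\end{equation}
The global minima thus form a single orbit of the gauge and PQ symmetries. The same steps applied to the linearized conditions show that this orbit contains all the massless modes. Of the 22 real scalars, nine are absorbed by gauge bosons, one is the axion and twelve are massive.

Equation~(\ref{uv}) is the induced vev of Ref.~\cite{DLLN}. The point (\ref{point}) needs only $k_2/k_1=0.23$, so both $u/v$ and $\kappa$ are small because $v_\sigma$ lies below the other high scales. One doublet $H$, mostly contained in $\eta$, stays light and is the SM Higgs field. The orthogonal doublet has mass close to $k_1w$, and the other massive scalars lie at the scales $v_\sigma$, $w$ and $v_\Phi$. Keeping $v\ll w$ requires the usual tuning of the Higgs mass.

\subsection{The axion and its quality}

The axion is the gauge-invariant angle $a/f_a=\arg(\sigma\Phi^{14})$. A PQ rotation by $\alpha$ shifts this angle by $\alpha$ and, by Eq.~(\ref{anom}), shifts the QCD angle by the same amount up to sign. Hence $f_a$ is the usual decay constant and the QCD vacuum is unique.

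The determinant of the quark mass matrices, whose role for axion quality was stressed in Ref.~\cite{DNS}, gives a check. The SM quarks contribute $\Phi^5$, the three exotic quarks $\Phi^3$, and the six extra down-type quarks $\Phi^6$. Since $\rho^*\propto\sigma\eta$, the $d$, $s$ and $b$ masses each carry the phase of $\sigma$, while the $u$ and $c$ masses carry the opposite phase. The total phase is that of $\sigma\Phi^{14}$.

For $w'\ll v_\sigma$, the generator orthogonal to the $U(1)_F$ Goldstone mode is $P-\xi F$, where $\xi$ minimizes $f_a^2=2\xi^2v_\Phi^2+2(1-14\xi)^2v_\sigma^2$. This gives
\begin{equation}\label{fa}
\xi=\frac{14v_\sigma^2}{v_\Phi^2+196v_\sigma^2}=0.023,\qquad
f_a=\frac{\sqrt2\,v_\sigma v_\Phi}{\sqrt{v_\Phi^2+196v_\sigma^2}}=5.8\times10^{10}\GeV .
\end{equation}
We use the QCD results $m_a^2f_a^2=(75.5\ \text{MeV})^4$ and $g_{a\gamma}=\frac{\alpha_{\rm em}}{2\pi f_a}(C_{a\gamma}/C_{ag}-1.92)$ of Ref.~\cite{precisely}. They give $m_a=98\ \mu$eV and $|g_{a\gamma}|=2.5\times10^{-14}\GeV^{-1}$.

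Now add all gauge-invariant operators suppressed by $M_P$, with order-one coefficients and arbitrary phases. Any diagram that violates $P$ contains a vertex that violates $P$. By Section~\ref{sec:PQ}, this vertex has dimension $d_0\geq15$. Integrating out the fields of mass $M$, at any loop order, turns it into local operators with coefficients of order $M^{d_0-d}/M_P^{d_0-4}$ or smaller. These operators are also gauge invariant and violate $P$, so their dimension also obeys $d\geq15$.

Let $\Lambda\sim\max(v_\Phi,w)$ be the largest vev or mass left in the theory. By dimensional analysis, and up to logarithms, each contribution to the axion potential satisfies
\begin{equation}
\delta V\lesssim\frac{M^{d_0-d}\Lambda^d}{M_P^{d_0-4}}
=\frac{\Lambda^{15}}{M_P^{11}}\left(\frac M{M_P}\right)^{d_0-15}\left(\frac\Lambda M\right)^{d-15}
\leq\frac{\Lambda^{15}}{M_P^{11}} .
\end{equation}
The messengers therefore cannot replace any of the eleven powers of $M_P$ by $M$. Including the conjugate term, the minimum moves by
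\begin{equation}\label{theta}
|\Delta\bar\theta|\lesssim\frac{2\Lambda^{15}}{m_a^2f_a^2M_P^{11}}
\simeq3\times10^{-18}\left(\frac{\Lambda}{10^{12}\GeV}\right)^{15}.
\end{equation}
The bound on the power of $M_P$ is exact, whereas the prefactor is a power-counting estimate. It takes no credit for loop factors or for $v_\sigma<\Lambda$. The experimental limit is met for $\Lambda$ up to $3\times10^{12}\GeV$.

\section{Strings, heavy relics and Landau poles}\label{sec:cosmo}

\subsection{One wall per string}

Consider a string around which the phases of $\sigma$ and $\Phi$ wind $n_\sigma$ and $n_\Phi$ times. The number of walls attached to it at the QCD transition is the winding of $\arg(\sigma\Phi^{14})$,
\begin{equation}
N_{\rm walls}=|n_\sigma+14\,n_\Phi| .
\end{equation}
We assume that $\Phi$ has its vev during inflation and keeps it afterwards, while the PQ symmetry is thermally restored. The thermal mass $\lambda_2T^2/3$ alone restores the latter above $T=\sqrt6\,v_\sigma\simeq1.2\times10^{11}\GeV$. Unless $\lambda_1$ is small, restoring $U(1)_F$ takes $T\sim v_\Phi$. A maximal temperature of a few times $10^{11}\GeV$ is therefore suitable.

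All strings then have $n_\Phi=0$, and the elementary strings of the PQ transition, with $n_\sigma=\pm1$, bound exactly one wall. Such a network collapses under the wall tension~\cite{VE}. The triplets add no stable defects. The vacuum manifolds of $\chi$ and $H$ are $S^5$ and $S^3$, and Eq.~(\ref{V}) locks the phases of $\chi^\dagger\eta$ and $\eta[\rho\chi]$ to that of $\sigma$.

At long distances these are ordinary global axion strings. Published simulations of such networks obtain the observed dark matter density for masses between about 45 and 450 $\mu$eV~\cite{sim}. This range contains our reference value, although we have not computed the abundance separately.

\subsection{Decay of the heavy states}

The fields $u^c_0$, $d^c_1$, $d^c_{14}$, $e^c_0$ and $N$ couple directly to $H$ and a light fermion doublet, with strength of order one or $u/v$. Every other heavy $SU(2)_L$ singlet mixes with one of them through the mass terms in Eqs.~(\ref{Lq}) and (\ref{Ll}):
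\begin{gather}
u^c_1\leftrightarrow u^c_0,\qquad
\hat Q^c_0\leftrightarrow d^c_0\leftrightarrow d^c_{14}\leftrightarrow d^c_{15},\qquad
e^c_{-1}\leftrightarrow e^c_0,\nonumber\\
R\leftrightarrow S_1\leftrightarrow S_0\leftrightarrow N .
\end{gather}
For generic couplings the mixing angles are no smaller than low powers of $\epsilon$ and $\kappa$. The heavy quark doublet decays through $\Phi Q^c_0Q_1$, and the heavy bosons decay to fermions, Higgs bosons or axions.

The two-body widths are of order $y^2m/16\pi$. For $m\geq10^9\GeV$, even an effective coupling as small as $y=10^{-10}$ would give a lifetime below $10^{-11}$ s. No colored, charged or neutral heavy relic survives until nucleosynthesis.

\subsection{Running of the gauge couplings}

Write $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$. Above $M$ there are 25 quark flavors and 18 Weyl triplets or antitriplets of $SU(3)_L$. The sum of $X^2$ over components is $86/3$ for the fermions and $2$ for the scalars. Hence
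\begin{equation}
b_C=-11+\tfrac23(25)=\tfrac{17}3,\qquad
b_L=-11+6+\tfrac12=-\tfrac92,\qquad
b_X=\tfrac23\cdot\tfrac{86}3+\tfrac23=\tfrac{178}9 .
\end{equation}
The $SU(3)_L$ coupling is asymptotically free. Below $w$ we follow the combination $\alpha_X^{-1}=\alpha_Y^{-1}-\alpha_2^{-1}/3$, which is $88.5$ at $M_Z$.

We overestimate the running by placing the two lightest exotic quarks at $10^9\GeV$ and the other charged matter fields lighter than $M$ at $10^{11}\GeV$. We also omit the negative contribution of the heavy gauge bosons below $M$. The coefficients are then
\begin{equation}
\begin{array}{c|cccc}
\text{range (GeV)}&M_Z\text{--}10^9&10^9\text{--}10^{11}&10^{11}\text{--}M&M\text{--}M_P\\ \hline
\Delta\ln\mu&16.2&4.6&3.4&13.6\\
b_X&71/9&79/9&123/9&178/9\\
b_C&-7&-17/3&-1&17/3
\end{array}
\end{equation}
and we obtain
\begin{equation}
\alpha_X^{-1}(M_P)\gtrsim88.5-77.0>11,\qquad
\alpha_C^{-1}(M_P)\gtrsim8.5+10.5=19 .
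\end{equation}

For $U(1)_F$ one finds $b_F\simeq7.5\times10^3$, and the kinetic mixing with $U(1)_X$ runs with $b_{XF}=174$. Take $g_F\leq10^{-2}$ and no mixing at $10^{10}\GeV$, and run with these full coefficients. At $M_P$ the matrix of inverse couplings has an $FF$ entry above $10^5$ and an off-diagonal entry of magnitude below $540$. It is therefore still positive definite, and no gauge coupling has a one-loop Landau pole below $M_P$.

\section{Flavor changing effects}\label{sec:fcnc}

All new particles other than the axion lie at or above $10^9\GeV$, so their effects on meson mixing and on $\mu\to e\gamma$ are negligible. The axion couples to the current of $P-\xi F$. The three light quark doublets have $P=0$. The three light $d^c$ have $P=0$ and $F=1$, up to admixtures of probability $O(\epsilon^2,\kappa^2)$. The leading $s\to d$ coupling thus comes from the charges $F=(1,0,-1)$ of the doublets, and is proportional to $\xi$.

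For the solution (\ref{fit}), the coefficient of $(\partial_\mu a/f_a)\,\bar d_L\gamma^\mu s_L$ is $|C_{sd}|\simeq\xi|V_{ud}V_{us}|=5\times10^{-3}$. With the form factor set to one~\cite{Camalich},
\begin{equation}
{\rm Br}(K^+\to\pi^+a)=\frac{|C_{sd}|^2m_K^3}{64\pi f_a^2\,\Gamma_K}\left(1-\frac{m_\pi^2}{m_K^2}\right)^3\simeq7\times10^{-14}.
\end{equation}
This is well below the present limit of a few times $10^{-11}$~\cite{Camalich,BCJM}.

The coupling to electrons is also suppressed. The electron mass is proportional to $\rho^*\sigma^*\Phi^*$, in which the phase of $\sigma$ cancels. Its tree-level axion coupling therefore has magnitude close to $\xi m_e/f_a$.

\section{Conclusions}\label{sec:concl}

We have given a renormalizable 3-3-1 model in which one anomaly-free gauged $U(1)_F$ organizes the fermion masses and protects the axion. Compared with Ref.~\cite{DLLN}, the smallest charged fermion coefficient rises from about $10^{-4}$ to $0.1$, the domain wall number falls from two to one, and Planck-scale operators no longer disturb $\bar\theta$. Compared with the gauged flavor models of Refs.~\cite{BCT,BCJM}, the string produced at the PQ transition bounds a single wall, and the messengers cause no loss of Planck suppression. The latter property holds because all $F$ charges lie within one unit of $0$ or $\pm14$.

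These gains have a cost. The model contains sixteen more quarks, three more charged leptons and fourteen more neutral singlets than that of Ref.~\cite{DLLN}, and its 3-3-1 scale is far beyond collider reach. The statement about strings assumes that $U(1)_F$ is not restored after inflation. We have not addressed the electroweak hierarchy problem or the running of the Yukawa and quartic couplings.

The tests of the model lie in axion and neutrino physics. It predicts $C_{a\gamma}/C_{ag}=2/3$ together with a small electron coupling, at an axion mass near $100\ \mu$eV for the scales considered here. Its massless neutrino fixes the sum of neutrino masses at about $0.06$ eV for normal ordering and $0.10$ eV for inverted ordering.

\end{document}
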